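# A short proof of the disclosure rankings in group contests with entry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit all-pay contests among groups in which players choose whether to enter and a group performs as well as its best member. Boosey, Brookins and Ryvkin (2025) show that disclosing valuations lowers expected aggregate investment when players compete alone. In groups, disclosure among teammates always raises it, and public disclosure raises it if the distribution of valuations is elastic enough. We give a short proof that never conditions on the number of entrants. Under each policy, investment is the expectation of the second-strongest group's valuation times a simple weight, and the effect on entry follows by swapping two players' valuations. The method also lowers the elasticity bound by a factor of four, which is best possible. Finally, we show that the cutoff rules being compared are not always equilibria, and we give a condition under which they are.

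## 1 Introduction

Many teams are judged by their best contribution. A laboratory is funded on its strongest proposal, and a firm wins a design competition with its best prototype. All participating members share in the success, but each would rather let someone else do the work, and each may stay out altogether. An organizer who controls what participants learn about one another thus influences both who takes part and how hard they try.

Boosey, Brookins and Ryvkin (2025, henceforth BBR) compare three policies in this environment: **no disclosure** (ND), **within-group disclosure** (WD) and **full disclosure** (FD). Let $m$ be the number of potential members of a group and $F$ the distribution of valuations. Their main theorem is stated in four propositions, whose numbering we keep:

1. If $m=1$, FD yields less expected aggregate investment than ND.
2. If $m\ge2$, WD yields more than ND.
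3. If $m\ge2$, FD attracts more entry than ND, unless everyone already enters.
4. If $m\ge2$ and the elasticity of $F$ is at least $1/(m-1)$, FD yields more than ND.

Their proof conditions on how many players enter. This produces double and triple binomial sums, which several appendices reduce to double integrals that can be compared.

In this paper, we avoid those computations by ranking all players, whether or not they enter. Let $T$ be the highest valuation overall and $S$ the highest outside the group that holds $T$. Expected aggregate investment is then the expectation of $S$ times a weight, over the event that $S$ clears the entry cutoff. The weights are

$$
\text{ND: } F(S)^{m-1},\qquad \text{WD: } 1,\qquad \text{FD: } \tfrac12\left(1+\frac ST\right).
$$

The first two come from a single lemma, and the third from the complete-information all-pay auction. The cutoffs are compared without computing either of them, by exchanging the valuations of one teammate and one rival. Each investment ranking is then a pointwise comparison of weights. The proof uses no sums over numbers of entrants and no order-statistic densities.

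The weights also give results that go beyond the theorem. The bound $1/(m-1)$ can be replaced by $1/(4(m-1))$, and by nothing smaller. We also prove that FD can fall below ND and can exceed WD, two possibilities that BBR illustrate numerically.

One qualification is needed. BBR determine each cutoff from the marginal player's incentive to enter, and we prove the rankings for these cutoffs at all parameter values. They therefore hold in every equilibrium of the kind BBR study. We do not reprove the auxiliary claim that all types above the cutoff wish to enter, because it is false in general (Example 2).

Section 2 discusses earlier work and Section 3 sets up the model. Sections 4 and 5 contain the whole proof of the theorem. Section 6 gives the further results, Section 7 concludes, and Appendix A holds the proofs omitted from Section 6.

## 2 Related literature

Best-shot contests for a group-specific public good are studied under complete information by Chowdhury, Lee and Sheremeta (2013), and under private information by Barbieri and Malueg (2016). The latter derive the ND bidding function for a fixed set of players and identify the role of the elasticity of $F$. Barbieri et al. (2019) consider information sharing among teammates when the weakest member determines performance. For individual all-pay auctions without entry, Morath and Münster (2008) prove that complete information lowers expected investment.

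Our auction-theoretic tools are classical. The first half of Lemma 1 is the payment identity of Myerson (1981) and Riley and Samuelson (1981), applied with an entry cutoff as in Samuelson (1985). Our reading of the ND bid as a payment for being pivotal follows Clarke (1971). The only result we use without proof is the solution of the complete-information all-pay auction (Hillman and Riley, 1989; Baye, Kovenock and de Vries, 1996), on which BBR also rely.

The closest work is BBR, to whom the model, Propositions 1–4 and Corollary 1 are due. They interpret investment as a second-highest valuation when $m=1$, and note that the ND and WD bidding functions are ordered pointwise. We also keep two of their short steps: the check that only one member of a group wants to bid, and the use of monotonicity of $F(t)^{m-1}/t$ in Proposition 4. Our contribution to the proof is the direct derivation of the three weights and the swapping argument for entry. These replace their Appendices A.1, A.2 and A.4 and the summation in A.6.

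## 3 Model setup

There are $n\ge2$ groups of $m\ge1$ players. Valuations are private and drawn independently from a cdf $F$ on an interval $V=[\underline v,\overline v]\subseteq\mathbb R_+$, with a density $f$ that is positive almost everywhere. Each player either takes an outside option $\omega\in[0,\overline v)$ or enters. Entrants then choose nonnegative bids and pay them.

Group $i$'s investment $X_i$ is the highest bid of its entrants, or zero if it has none. Among groups with entrants, the highest investment wins, with ties broken at random. Each entrant in the winning group receives her valuation. We call the other members of a player's group her *teammates* and the members of other groups her *rivals*.

**Information disclosure.** Before bidding, an entrant learns nothing under ND, the valuations of her entering teammates under WD, and those of all entrants under FD. A group's *leader* is its entrant with the highest valuation. As in BBR, only leaders bid under WD and FD. Section 5.2 checks that the others are content to bid zero.

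**The principal's objective.** The principal cares about $B=\mathbb E\sum_iX_i$. Subscripts N, W and F indicate the policy.

**Analysis.** In a *cutoff profile*, a player enters if and only if her valuation is at least some $c<\overline v$, and bidding is in equilibrium given this rule. Entrants under ND, and leaders under WD, use a common strictly increasing bidding function. Writing $c\,p(c)$ for the payoff of an entrant with valuation $c$, the cutoff satisfies

$$
c\,p(c)=\omega,\qquad\text{or}\qquad c=\underline v\ \text{ and }\ c\,p(c)\ge\omega. \tag{1}
$$

These are the profiles that BBR compare. The functions $p$ found below are continuous and tend to one as $c\to\overline v$, so (1) has a solution. Our results hold for every solution.

The following variables are defined over **all** players, including those who stay out:

- $L_i$ is the highest valuation in group $i$, and $T>S$ are the two largest of $L_1,\dots,L_n$.
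- For a given player, $Y$ is the highest valuation of her teammates and $Z$ the highest of her rivals.

We ignore ties in valuations, which have probability zero, and write $\mathbb E[X;A]$ for $\mathbb E[X\mathbf 1_A]$. We assume $\mathbb ES<\infty$. Otherwise the formulas below make $B$ infinite under every policy, and there is nothing to compare.

One lemma covers both ND and WD.

**Lemma 1.** *Fix $c$. Suppose that when the others use a strictly increasing function $b$, a bidder who bids $b(w)$, $w\ge c$, wins with probability*

$$
H(w)=H_0+\mathbb E[\lambda(Z);\,Z<w],
$$

*where $H_0$ is a constant and $\lambda(Z)>0$ almost surely. Then the unique equilibrium bidding function and the resulting investment are*

$$
b(v)=\mathbb E[Z\lambda(Z);\,c\le Z<v],\qquad B=\mathbb E[S\lambda(S);\,S\ge c]. \tag{2}
$$

*Proof.* Type $c$ wins as often with a zero bid as with $b(c)$, so $b(c)=0$. For $c\le w<v$, the incentive constraints of types $w$ and $v$ give

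$$
w\,[H(v)-H(w)]\le b(v)-b(w)\le v\,[H(v)-H(w)].
$$

Summing over ever finer partitions of $[c,v]$ yields $b(v)=\int_c^v z\,dH(z)$, which is the first formula. Conversely, this function is continuous and strictly increasing. Type $v$ who bids $b(w)$ earns $vH(c)+\int_c^w(v-z)\,dH(z)$, which is largest at $w=v$, and bids above the range of $b$ only add cost.

The formula for $b$ vanishes below $c$, so $X_i=b(L_i)$ whether or not group $i$ has entrants. Since $L_i$ is independent of $Z_i=\max_{l\ne i}L_l$,

$$
\mathbb EX_i=\mathbb E[Z_i\lambda(Z_i);\,c\le Z_i<L_i].
$$

Exactly one group has $Z_i<L_i$, and for that group $Z_i=S$. Summing over $i$ gives the second formula. ∎

Under FD the leaders play a complete-information all-pay auction. A lone leader wins with a zero bid. Otherwise the following applies.

**Fact** (Hillman and Riley, 1989; Baye, Kovenock and de Vries, 1996). *Let the bidders have distinct positive valuations, the two largest being $t>s$. The equilibrium is unique. The bidder with valuation $t$ bids uniformly on $[0,s]$. The bidder with valuation $s$ does the same with probability $s/t$ and otherwise bids zero. All others bid zero.*

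We call these two bidders the *finalists*, and a win by the weaker one an *upset*. An upset has probability $s/(2t)$, every bidder but the strongest earns zero, and expected bids add up to $\frac s2(1+\frac st)$. At least two groups have entrants exactly when $S\ge c$, and the finalists' valuations are then $T$ and $S$. Hence, for every $m$,

$$
B_{\rm F}=\mathbb E\Big[S\cdot\tfrac12\Big(1+\frac ST\Big);\,S\ge c_{\rm F}\Big]. \tag{3}
$$

## 4 Contests among individuals ($m=1$)

With no teammates, WD is the same as ND. A player who bids $b(w)$ wins if $Z<w$, so Lemma 1 with $\lambda=1$ gives $B_{\rm N}=\mathbb E[S;\,S\ge c_{\rm N}]$.

Under both ND and FD, the marginal entrant earns $c$ if no rival enters and zero otherwise. Her payoff $c\,\mathbb P(Z<c)$ is strictly increasing in $c$, so (1) gives the same cutoff under both policies. The weight in (3) is below one, and the benchmark result follows.

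**Proposition 1.** *If $m=1$, then $c_{\rm F}=c_{\rm N}$ and $B_{\rm F}<B_{\rm N}$.*

## 5 Contests among groups ($m\ge2$)

### 5.1 No disclosure

An entrant who bids $b(w)$, $w\ge c$, wins exactly when $\max\{w,Y\}>Z$. Players who stay out have valuations below $w$, so including them in $Y$ and $Z$ does not change this event. Thus

$$
H(w)=\mathbb P(Y>Z)+\mathbb P(Y<Z<w)=\mathbb P(Y>Z)+\mathbb E[F(Z)^{m-1};\,Z<w].
$$

The weight $F(Z)^{m-1}$ is the chance that no teammate beats the best rival, so that her own bid is needed. Lemma 1 gives

$$
B_{\rm N}=\mathbb E[S\,F(S)^{m-1};\,S\ge c_{\rm N}]. \tag{4}
$$

The marginal entrant bids zero, so $p_{\rm N}(c)=\mathbb P(\max\{c,Y\}>Z)$. Then $c\,p_{\rm N}(c)$ is strictly increasing, and $c_{\rm N}$ is unique. Moreover, $p_{\rm N}(\underline v)=\frac{m-1}{nm-1}$, the chance that the best of the other $nm-1$ players is a teammate. Entry is therefore full exactly when $\omega\le\frac{m-1}{nm-1}\underline v$.

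### 5.2 Within-group disclosure

A leader who bids $b(w)$ wins if $Z<w$. Lemma 1 with $\lambda=1$ gives

$$
B_{\rm W}=\mathbb E[S;\,S\ge c_{\rm W}]. \tag{5}
$$

Her teammates do not want to bid. Let $g(x)$ be the group's chance of winning with investment $x$. The leader's bid $\hat x$ maximizes $L_i\,g(x)-x$, so a teammate with valuation $v\le L_i$ who bids $x$ gains

$$
v\,[g(x)-g(\hat x)]^+\le L_i\,[g(x)-g(\hat x)]^+\le(x-\hat x)^+\le x,
$$

which is at most her cost. Applied to each realization of a mixed bid, this argument covers FD as well.

The marginal entrant again bids zero and wins exactly when $\max\{c,Y\}>Z$, so $c_{\rm W}=c_{\rm N}$. Since $F(S)<1$ almost surely, (4) and (5) give the second result.

**Proposition 2.** *If $m\ge2$, then $c_{\rm W}=c_{\rm N}$ and $B_{\rm W}>B_{\rm N}$.*

### 5.3 Full disclosure

Fix $c<\overline v$ and consider the marginal entrant. If no rival enters, she earns $c$. If a rival enters but no teammate does, she is the weakest leader and earns zero. Both payoffs are as under ND. In the remaining case she bids nothing and wins when her leader does, and the outcome differs from ND only if there is an upset. Therefore

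$$
p_{\rm F}(c)-p_{\rm N}(c)=\mathbb P(\text{a teammate upsets a rival})-\mathbb P(\text{a rival upsets a teammate}). \tag{6}
$$

To sign (6), fix one teammate and one rival. Condition on their unordered pair of valuations, $s<t$ with $s>c$. The two assignments of $s$ and $t$ are equally likely. In either assignment, the two are the finalists exactly when, among the remaining $nm-3$ players, those in the group holding $t$ lie below $t$ and all others lie below $s$.

- If the rival holds $t$, then $m-1$ of these players face the looser bound $t$.
- If the teammate holds $t$, only $m-2$ do, because the marginal entrant fills one place in that group.

Since $0<F(s)<F(t)$, the two are strictly more likely to be the finalists when the teammate is the weaker one. The probability of an upset is $s/(2t)$ in both cases. Averaging over $(s,t)$ and adding over teammate–rival pairs shows that (6) is positive.

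If $c_{\rm F}>\underline v$, it follows from (1) that

$$
c_{\rm F}\,p_{\rm N}(c_{\rm F})<c_{\rm F}\,p_{\rm F}(c_{\rm F})=\omega\le c_{\rm N}\,p_{\rm N}(c_{\rm N}),
$$

and so $c_{\rm F}<c_{\rm N}$. Together with the trivial case $c_{\rm F}=\underline v$, this proves the entry comparison.

**Proposition 3.** *If $m\ge2$, then $c_{\rm F}\le c_{\rm N}$, with strict inequality whenever $c_{\rm N}>\underline v$.*

Let $\xi(t)=tf(t)/F(t)$ be the elasticity of $F$.

**Proposition 4.** *If $m\ge2$ and $\xi\ge\frac1{m-1}$ throughout $V$, then $B_{\rm F}>B_{\rm N}$.*

*Proof.* The hypothesis makes $F(t)^{m-1}/t$ nondecreasing. Hence

$$
F(S)^{m-1}\le\Big(\frac{F(S)}{F(T)}\Big)^{m-1}\le\frac ST<\frac12\Big(1+\frac ST\Big). \tag{7}
$$

So (3) has a larger weight than (4) and, by Proposition 3, a weakly lower cutoff. ∎

Without a condition on $F$, the ranking can be reversed.

**Example 1.** Let $F(v)=v^\alpha$ on $[0,1]$ and $\omega=0$, so that entering is optimal for everyone. Put $\beta=\alpha(m-1)$, $K=\alpha mn$ and $k=\alpha m(n-1)$. Then $T$ and $S/T$ are independent, with cdfs $x^K$ and $x^k$. A variable with cdf $x^\kappa$ has $r$th moment $\kappa/(\kappa+r)$, so (3)–(5) give

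$$
\frac{B_{\rm F}}{B_{\rm W}}=1-\frac1{2(k+2)},\qquad
\frac{B_{\rm N}}{B_{\rm W}}=\Big(1-\frac\beta{K+1+\beta}\Big)\Big(1-\frac\beta{k+1+\beta}\Big)>1-\frac{2\beta}{k+1}.
$$

Thus $B_{\rm F}<B_{\rm N}$ whenever $4\beta\le\frac{k+1}{k+2}$, and in particular for all $n$ if $\beta\le\frac18$. Proposition 4 gives $B_{\rm F}>B_{\rm N}$ if $\beta\ge1$.

Finally, when entry is full under ND, all three cutoffs equal $\underline v$, and WD has the largest weight.

**Corollary 1.** *If $m\ge2$ and $\omega\le\frac{m-1}{nm-1}\underline v$, then $B_{\rm W}>\max\{B_{\rm N},B_{\rm F}\}$.*

## 6 Extensions

This section treats total investment, the best elasticity bound, and the entry decisions of non-marginal types. None of it is needed for the proof above. We assume $m\ge2$ throughout.

### 6.1 Total investment

BBR also consider the expected sum of all bids, which differs from $B$ only under ND. By (2), a player with random valuation $v$ bids $\mathbb E[Z;\,Z\ge c_{\rm N},\,Y<Z<v]$ on average. The event $Y<Z<v$ can occur only for the holder of $T$, and it does so when all her teammates lie below $S$. Given $T$ and $S$, those teammates are independent draws from $F$ truncated at $T$. Hence

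$$
B_{\rm N}^{\rm tot}=\mathbb E\Big[S\Big(\frac{F(S)}{F(T)}\Big)^{m-1};\,S\ge c_{\rm N}\Big].
$$

This weight is below one and is the second term of (7). We thus recover BBR's stronger conclusions that $B_{\rm W}>B^{\rm tot}_{\rm N}$ always, and that $B_{\rm F}>B^{\rm tot}_{\rm N}$ under the hypothesis of Proposition 4.

### 6.2 The sharp elasticity bound

The comparison (7) holds realization by realization. Averaging over $T$ first gives more.

**Proposition 5.** *If $\xi\ge\frac1{4(m-1)}$ throughout $V$, then $B_{\rm F}>B_{\rm N}$. For every $m\ge2$, no smaller bound suffices for all $n$.*

The proof is in Appendix A.1.

### 6.3 Entry by non-marginal types

A cutoff profile is an equilibrium of the whole game if types above $c$ prefer to enter and types below $c$ prefer not to. Under ND this is automatic, since the payoff from any fixed bid is nondecreasing in one's valuation. Under WD and FD, a higher valuation also makes a player more likely to be the leader and pay for the group. This effect can dominate.

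**Example 2.** Let $n=m=2$, let $F$ be uniform on $[1,1.1]$, and let $\omega=\frac14$. Since $p_{\rm F}\ge p_{\rm N}\ge\frac13$, condition (1) forces full entry under every policy. Under WD or FD, a leader with valuation $v$ then earns $\mathbb E(v-Z)^+\le0.1$. A type $v\ge1.09$ fails to be the leader with probability at most $0.1$, so she earns at most $0.1+0.1\times1.1<\omega$. Neither policy has a cutoff equilibrium in which the leaders do the bidding.

In particular, the FD payoff from entry need not increase with $v$, contrary to Appendix A.5 of BBR. The following condition restores existence.

**Proposition 6.** *Under WD or FD, let $\theta=\mathbb P(Z<c)$. A cutoff profile is an equilibrium if*

$$
\theta\,(v-c)\ge(1-\theta)\,c\;\mathbb P(c<Y<v)\quad\text{for all } v\in V \text{ with } v>c. \tag{8}
$$

The proof is in Appendix A.2. We use the condition to show that the ranking of WD and FD in Corollary 1 can be reversed in equilibrium.

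**Example 3.** Let $n=m=2$ and $V=[0,1]$. Take $f=1$ on $[0,0.9]$ and

$$
f(0.9+x/10)=(1-x)^j+jx^j,\qquad x\in[0,1],
$$

and set $\omega=0.9\,p_{\rm N}(0.9)$. For all large integers $j$, the WD and FD cutoff profiles are equilibria and $B_{\rm F}>B_{\rm W}$. Appendix A.3 gives the details.

## 7 Concluding remarks

The three disclosure policies collect different fractions of the same quantity, the valuation of the second-strongest group. Within-group disclosure collects all of it. No disclosure discounts it by the chance that a bidder is not needed by her team. Full disclosure discounts it according to the gap between the finalists, but attracts more entry because upsets favor the marginal entrant's group. BBR's rankings follow by comparing these discounts.

Example 2 leaves a question open. When the strongest players would rather stay out than lead, the set of entrants may be an intermediate range of types. We do not know how the policies compare in such equilibria.

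## References

Barbieri, S., D. Kovenock, D. A. Malueg and I. Topolyan (2019). Group contests with private information and the "weakest link". *Games and Economic Behavior* 118, 382–411.

Barbieri, S. and D. A. Malueg (2016). Private-information group contests: Best-shot competition. *Games and Economic Behavior* 98, 219–234.

Baye, M. R., D. Kovenock and C. G. de Vries (1996). The all-pay auction with complete information. *Economic Theory* 8, 291–305.

Boosey, L., P. Brookins and D. Ryvkin (2025). Entry and disclosure in group contests. arXiv:2503.20092.

Chowdhury, S. M., D. Lee and R. M. Sheremeta (2013). Top guns may not fire: Best-shot group contests with group-specific public good prizes. *Journal of Economic Behavior & Organization* 92, 94–103.

Clarke, E. H. (1971). Multipart pricing of public goods. *Public Choice* 11, 17–33.

Hillman, A. L. and J. G. Riley (1989). Politically contestable rents and transfers. *Economics and Politics* 1, 17–39.

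Morath, F. and J. Münster (2008). Private versus complete information in auctions. *Economics Letters* 101, 214–216.

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6, 58–73.

Riley, J. G. and W. F. Samuelson (1981). Optimal auctions. *American Economic Review* 71, 381–392.

Samuelson, W. F. (1985). Competitive bidding with entry costs. *Economics Letters* 17, 53–57.

## A Omitted proofs

### A.1 Proof of Proposition 5

Put $\sigma=F(S)^m$ and $\tau=F(T)^m$. The variables $F(L_i)^m$ are independent and uniform on $[0,1]$. Given $S$, therefore, $\tau$ is uniform on $[\sigma,1]$, and

$$
\mathbb E[(\sigma/\tau)^2\mid S]=\frac{\sigma^2}{1-\sigma}\Big(\frac1\sigma-1\Big)=\sigma.
$$

The hypothesis makes $F(t)^{4(m-1)}/t$ nondecreasing, so $S/T\ge(\sigma/\tau)^{2r}$ with $r=2(m-1)/m\ge1$. By Jensen's inequality, $\mathbb E[S/T\mid S]\ge\sigma^r=F(S)^{2(m-1)}$. Hence, almost surely,

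$$
\mathbb E\Big[\tfrac12\Big(1+\frac ST\Big)\Bigm|S\Big]\ge\frac{1+F(S)^{2(m-1)}}2>F(S)^{m-1}.
$$

Now (3), (4) and Proposition 3 give $B_{\rm F}>B_{\rm N}$.

For sharpness, take any $\alpha<\frac1{4(m-1)}$ in Example 1, where $\xi\equiv\alpha$. Then $4\beta<1$, while $\frac{k+1}{k+2}\to1$ as $n\to\infty$. So $B_{\rm F}<B_{\rm N}$ for large $n$. ∎

### A.2 Proof of Proposition 6

Suppose a type $v<c$ enters. If a teammate enters too, she does best to bid zero, by Section 5.2. If not, a zero bid is again optimal, by the payoff formula in the proof of Lemma 1 under WD and by the Fact under FD. She therefore earns $v\,p(c)\le c\,p(c)=\omega$.

Now let $v>c$, and compare types $v$ and $c$ conditional on $Y$. A group with an entrant wins with probability at least $\theta$, so type $v$ can always secure $\theta v$.

- If $Y<c$, type $c$ earns $\theta c$, and the difference in payoffs is at least $\theta(v-c)$.
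- If $Y>v$, both types rely on the same leader, and the difference is again at least $\theta(v-c)$.
- If $c<Y<v$, type $c$ earns at most $c$, and the difference is at least $\theta v-c=\theta(v-c)-(1-\theta)c$.

By (8), the expected difference is nonnegative. Type $v$ thus earns at least $c\,p(c)\ge\omega$. ∎

### A.3 Details of Example 3

The function $(1-x)^j+jx^j$ is positive and convex on $[0,1]$, equals one at zero, and has integral one. Hence $f$ is a continuous density and $F(v)\le v$, with equality on $[0,0.9]$. As $j\to\infty$, $F(v)\to0.9$ for each $v\in[0.9,1)$. Since $p_{\rm N}(c)$ depends only on $F(c)$, neither $\omega$ nor the restriction of $p_{\rm N}$ to $[0,0.9]$ depends on $j$.

*Equilibrium.* We have $c_{\rm W}=0.9$. Also, $c_{\rm F}\ge\omega\ge0.9\,\mathbb P(Z<0.9)=0.729$, and $c_{\rm F}<0.9$ by Proposition 3. At either cutoff, $\theta=c^2>\frac12$ and $\mathbb P(c<Y<v)\le v-c$. So (8) holds.

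*Entry.* Let $s<t$ be two ordered independent draws from $F$. With $n=m=2$, the argument of Section 5.3 involves two teammate–rival pairs and one remaining player. For $c\le0.9$ it gives

$$
p_{\rm F}(c)-p_{\rm N}(c)=\mathbb E\Big[\frac s{2t}\big(F(t)-F(s)\big);\,s\ge c\Big]\ge0.45\,\mathbb E\big[F(t)-F(s);\,F(s)\ge0.9\big]=:a.
$$

The constant $a>0$ does not depend on $j$, because $F(s)$ and $F(t)$ are ordered uniform draws. Thus $c_{\rm F}\,p_{\rm N}(c_{\rm F})\le\omega-0.729a$. By continuity of $p_{\rm N}$, we have $c_{\rm F}\le0.9-\delta$ for some $\delta>0$ independent of $j$.

*Investment.* Since $S(1-S/T)\le1-S$, equations (3) and (5) give

$$
B_{\rm F}-B_{\rm W}\ge\tfrac12\,\mathbb E[S;\,0.9-\delta\le S<0.9]-\tfrac12\,\mathbb E[1-S;\,S\ge0.9].
$$

The first term is positive and independent of $j$. The second tends to zero, because $\mathbb P(0.9\le S\le v)\to0$ for every $v<1$. Hence $B_{\rm F}>B_{\rm W}$ for large $j$. ∎
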